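# Orders of smoothness in preduals of $\ell_1(\Gamma)$

Claude

*Autonomous unpublished manuscript*

## Introduction

A norm on a real Banach space is of class $C^k$ if it is $k$ times continuously Fréchet differentiable away from the origin. A basic question of renorming theory is how large $k$ can be made by passing to an equivalent norm. For $\ell_p$ with $k<p<k+1$ the answer is $k$. The obstruction, which goes back to Kurzweil [11] (see [3, Chapter V]), comes from polynomials and is visible in a separable space.

For spaces whose dual is isometric to some $\ell_1(\Gamma)$ the known results have a different character. A separable space of this kind has a countable boundary, and hence a $C^\infty$ renorming, by a theorem of Hájek [5]. The main non-separable examples are the spaces $C_0(L)$ with $L$ scattered. Haydon [10, Theorem 8.1] proved that, when $L$ is a tree, $C_0(L)$ has either a $C^\infty$ renorming or no Fréchet smooth renorming at all. He asked [10, Problem 11.2] whether this alternative holds for all scattered $L$. Norms of class $C^\infty$ were later constructed for compact spaces of countable height [7] and, more generally, whenever $C(K)^*$ has a locally uniformly convex dual norm [8]. There is also a structural reason to expect no new obstruction beyond the second order: Hájek [6] showed that $C^2$ functions on $c_0$ have locally compact derivatives, so that locally they come close to depending on finitely many coordinates. To our knowledge, no $L_1$-predual has been found with a $C^2$ renorming but no $C^\infty$ renorming.

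We show that every order from the second onwards occurs as the best possible one. Recall that $A(\Sigma)$ denotes the space of continuous affine functions on a compact convex set $\Sigma$. The spaces $C(K)$ are the spaces $A(\Sigma)$ for which $\Sigma$ is a Choquet simplex with closed extreme boundary.

**Theorem.** *Let $2\le k_0\le k_1\le\cdots$ be integers. There is a Choquet simplex $\Sigma$ such that:*

1. *$A(\Sigma)^*$ is isometric to $\ell_1(\mathfrak c)$;*
2. *every separable subspace of $A(\Sigma)$ has an equivalent $C^\infty$ norm;*
3. *for $1\le j\le\infty$, the space $A(\Sigma)$ has an equivalent $C^j$ norm if and only if $j\le k_n$ for some $n$.*

A constant sequence gives, for each $k\ge2$, an isometric predual of $\ell_1(\mathfrak c)$ with a $C^k$ renorming and no $C^{k+1}$ renorming. An unbounded sequence gives one with $C^k$ renormings for all finite $k$ and no $C^\infty$ renorming. Thus the analogue of Haydon's question for simplex spaces has a negative answer, however much finite smoothness is assumed. No additional set-theoretic axiom is used. Our simplices do not have closed extreme boundaries, and the Theorem does not answer the question for the spaces $C_0(L)$ themselves.

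The space is assembled from a tree of components. In each component a norm is forced to react to certain large sets of coordinates. A $C^k$ norm can do this by means of a convergent series. A $C^{k+1}$ norm cannot, and we show that in consequence it has to react to large sets in a further component, at half the amplitude. Repeating this indefinitely leads to a point near which the norm is not even $C^2$.

Several ideas are borrowed. The spines of Section 3 and the optimization of amplitudes in Section 6 are modelled on Proposition 10.7 and Section 8 of [10]. The transfinite construction follows the method of van Douwen [4]. The non-smoothability argument of Section 2 is Lindeberg's replacement argument, used in the spirit of [11] and of Nemirovskii and Semenov [12].

## 1. Some tools

We use the following theorem of Haydon [9], which is also Proposition 1.4 of [10].

**Proposition 1.1.** *Let $L$ be a set and let $U(L)$ be the open set of all $(f,x)\in\ell_\infty(L)\oplus c_0(L)$ with*
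$$\max(\|f\|_\infty,\|x\|_\infty)<\big\||f|+\tfrac12|x|\big\|_\infty .$$
*There is an equivalent lattice norm on $\ell_\infty(L)\oplus c_0(L)$ which, on $U(L)$, is of class $C^\infty$ and depends locally on finitely many coordinates.*

The next statement is Rosenthal's lemma [13], followed by a diagonal argument.

**Lemma 1.2.** *Let $a_{nm}\ge0$ and $\sup_n\sum_m a_{nm}<\infty$. Every infinite set of indices contains a sequence $n_0<n_1<\cdots$ such that*
$$\lim_{J\to\infty}\ \sup_{j\ge J}\sum_{i\ge J,\ i\ne j}a_{n_jn_i}=0 .$$

Our last tool is a special case of the results of [6]. For convex functions there is a short proof.

**Lemma 1.3.** *Let $\phi$ be a differentiable convex function on a subspace $Y$ of $\ell_\infty(\Gamma)$, and suppose that $\phi'$ is Lipschitz on the closed ball with centre $y$ and radius $r$. If $(u_n)$ is a disjointly supported sequence in the unit ball of $Y$, then $\phi(y+ru_n)\to\phi(y)$.*

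*Proof.* We may assume that $y=0$, $r=1$ and $\phi(0)=0$. Let $M>0$ be a Lipschitz constant for $\phi'$. Since $(u_n)$ is weakly null, $\liminf\phi(u_n)\ge0$. Let $\beta<\infty$ be the supremum of $\limsup\phi(u_n)$ over all such sequences, and suppose that $\beta>0$.

Given $0<\theta<\beta/4$, Lemma 1.2 provides a sequence with $\phi(u_n)>\beta-\theta$ and $|\phi'(u_n)(u_m)|\le\theta$ for $m\ne n$. If $u,v$ are distinct terms of it, then
$$\phi'(u+v)(u+v)\ge\phi(u+v)\ge\beta/2 .$$
So we may suppose that $\phi'(u+v)(v)\ge\beta/4$. The increasing function $t\mapsto\phi'(u+tv)(v)$ is at least $-\theta$ on $[0,1]$, and at least $\beta/8$ on a subinterval of length $\rho=\min(1,\beta/8M)$. Hence $\phi(u+v)\ge\beta-2\theta+\rho\beta/8$. For small $\theta$, the sequence $(u_{2n}+u_{2n+1})$ contradicts the definition of $\beta$. ∎

## 2. Some finite-dimensional lattices

Fix $k\ge2$. In this section $C$ denotes constants depending only on $k$. Given a lattice norm $|||\cdot|||$ on $\mathbb R^G$, we call $\mu(A)=|||\mathbf 1_A|||$ the *mass* of $A\subseteq G$. Powers of vectors are taken coordinatewise, and norms of derivatives refer to the supremum norm.

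**Proposition 2.1.** *There is an $m_0$ such that for each $m\ge m_0$ there are a finite set $G_m$ and a lattice norm on $\mathbb R^{G_m}$ with $\mu(G_m)\ge1$ and with the following properties.*

1. *The function $h_m(\xi)=|||\xi^{2k}|||^2$ is of class $C^k$. If $0\le j\le k$ and $|\xi|,|\eta_1|,\dots,|\eta_j|\le\mathbf 1_A$, then*
$$|D^jh_m(\xi)(\eta_1,\dots,\eta_j)|\le C\mu(A)^2 .$$
2. *Let $Z_m$ be the set of all $z\in[0,1]^{G_m}$ with $\mu(\operatorname{supp}z)\le4\mu\{z=1\}$. Let $\Psi$ be a $C^{k+1}$ function on $\mathbb R^{G_m}$ such that, for $z\in Z_m$,*
$$\Psi(z)=1\ \text{ if }\mu(\operatorname{supp}z)\le1/m,\qquad \Psi(z)=0\ \text{ if }\mu\{z=1\}\ge1 .$$
*Then $\|D^j\Psi(z)\|\ge m/C$ for some $z\in Z_m$ and some $1\le j\le k+1$.*

The norm is obtained by iterating a perturbed Euclidean norm of the plane. Fix a compactly supported $C^\infty$ function $\beta$ such that, for integers $0\le i\le k+1$, we have $\beta(i)=0$ when $i$ is even and $\beta(i)=1$ when $i$ is odd. Put
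$$\epsilon=m^{-4},\qquad d=m^{4k+3},\qquad \lambda(t)=m^{-4k-2}\beta(t/\epsilon),$$
$$\Theta(s,t)=(s+t)\exp\lambda(\log(s/t)).$$
The derivatives of $\lambda$ of order at most $k$ are $O(m^{-2})$. For large $m$ we therefore have the following facts.

- $\Theta(s,t)=s+t$ unless $\frac12<s/t<2$. We use this formula on the axes too.
- $\Theta(a^2,b^2)^{1/2}$ is a lattice norm on $\mathbb R^2$, being $C^2$-close to the Euclidean norm near the unit circle.
- $\|D^r\Theta\|\le C\Theta^{1-r}$ for $r\le k$.
- The non-negative numbers $s\,\partial_1\Theta/\Theta$ and $t\,\partial_2\Theta/\Theta$ have sum 1, and both are at least $\frac14$ when $\frac12\le s/t\le2$.

For $t\in[0,(k+1)\epsilon]^d$ and $v\in\{0,1\}^d$ set
$$u_t(v)=-\frac m2+\sum_{n=1}^d\big(v_nt_n-\log(1+e^{t_n})\big).$$
Let $G_m$ consist of the pairs $(v,l)$, where $v\in\{0,1\}^d$ and $l$ is an integer with $|l|\le2+\max_t\|u_t\|_\infty$. For binary strings $v$ of length at most $d$ define
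$$F_v(\xi)=\sum_le^l\xi(v,l)^2\quad(|v|=d),\qquad F_v=\Theta(F_{v1},F_{v0})\quad(|v|<d).$$
Then $|||\xi|||=F_\emptyset(\xi)^{1/2}$ is a lattice norm.

*Proof of* (1). As a function of the coordinates above $v$, the quantity $F_v(\xi^{2k})$ is homogeneous of degree $4k$ and positive off the origin. By downward induction on $|v|$ it is $C^k$ off the origin and hence, by homogeneity, everywhere.

By continuity and polarization it is enough to prove that $|D^jh_m(\xi)(\eta,\dots,\eta)|\le Ch_m(\zeta)$ when $0<|\xi|\le\zeta$ and $|\eta|\le\zeta$ in every coordinate. Write $F_v^{(i)}$ for the $i$th derivative of $s\mapsto F_v((\xi+s\eta)^{2k})$ at $0$, abbreviate $F_v^{(0)}$ to $F_v$, and put
$$M^i_v=F^{(i)}_v/F_v,\qquad R_v=\big(F_v(\zeta^{2k})/F_v\big)^{1/4k}\ge1 .$$
It suffices to show that $|M^j_\emptyset|\le CR_\emptyset^j$ for $1\le j\le k$. When $|v|=d$, Hölder's inequality gives $|M_v^j|\le CR_v^j$.

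Let $V_0=\emptyset,V_1,\dots,V_d$ be the random path which moves from $v$ to an immediate successor $v'$ with probability $(F_{v'}/F_v)\,\partial F_v/\partial F_{v'}$. Put $x_v=F_v^{1/2}$. The path ends at $v$ with probability $(x_v/x_\emptyset)\,\partial x_\emptyset/\partial x_v$. Now $x_\emptyset$ is a norm as a function of $(x_v)_{|v|=d}$, so its gradient has dual norm one. It follows that
$$\mathbb E\,R_{V_d}^{2k}\le R_\emptyset^{2k}.\tag{2.1}$$

Write $\mathbf F=(F_{v1},F_{v0})$. By the chain rule,
$$M_v^j=\mathbb E\big(M^j_{V_{n+1}}\mid V_n=v\big)+e_v^j,$$
where $e_v^j$ is a sum of at most $C$ terms
$$F_v^{-1}D^r\Theta(\mathbf F)(\mathbf F^{(i_1)},\dots,\mathbf F^{(i_r)}),\qquad r\ge2,\quad i_s\ge1,\quad i_1+\dots+i_r=j .$$
In particular $e^1_v=0$. Substitute $\mathbf F^{(i)}=M^i_{v0}\mathbf F+Z_v^i(F_{v1},0)$, where $Z_v^i=M^i_{v1}-M^i_{v0}$. By Euler's identity $D^r\Theta(\mathbf F)(\mathbf F,\cdot)=(2-r)D^{r-1}\Theta(\mathbf F)$, the terms with fewer than two factors $Z$ vanish. Thus
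$$|e^j_v|\le C\sum|Z_v^{i_1}||Z_v^{i_2}|\prod_{s\ge3}\big(|M_{v0}^{i_s}|+|Z_v^{i_s}|\big),$$
the sum being over the same tuples. Moreover $e_v^j=0$ unless $\frac12\le F_{v1}/F_{v0}\le2$, in which case both transition probabilities are at least $\frac14$.

The process $N^j_n=M^j_{V_n}+\sum_{l<n}e^j_{V_l}$ is a martingale. At a vertex $V_n$ of the kind just described, $|Z^j_{V_n}|\le4|N^j_{n+1}-N^j_n|$. So if
$$W_j=\max_n|M^j_{V_n}|+\Big(\sum_n|N^j_{n+1}-N^j_n|^2\Big)^{1/2},$$
the Cauchy–Schwarz inequality gives
$$\sum_n|e^j_{V_n}|\le C\sum W_{i_1}\cdots W_{i_r}.\tag{2.2}$$

We show by induction that $\|W_j\|_{2k/j}\le CR_\emptyset^j$. By Hölder's inequality and the inductive hypothesis, the left side of (2.2) has $L_{2k/j}$-norm at most $CR^j_\emptyset$. By (2.1), the same is then true of $N_d^j$. Since $2\le2k/j\le2k$, Doob's maximal inequality and Burkholder's square function inequality [2] complete the induction. Finally, $|M_\emptyset^j|\le W_j$. ∎

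*Proof of* (2). Let $\chi:\mathbb R\to[0,1]$ be $C^\infty$, equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$. Put $z_t(v,l)=\chi(u_t(v)-l)$.

If the recursion defining $F_\emptyset$ is started from the values $F_v=e^{u_t(v)}$, $|v|=d$, then the two arguments of $\Theta$ at level $n$ have ratio $e^{t_n}$. The outcome is therefore
$$E(t)=\exp\Big(-\frac m2+\sum_n\lambda(t_n)\Big).$$
By monotonicity and homogeneity,
$$e^{-2}E(t)\le\mu\{z_t=1\}^2\le\mu(\operatorname{supp}z_t)^2\le2E(t).$$
So $z_t\in Z_m$. If all the $t_n$ are even multiples of $\epsilon$ then $E(t)=e^{-m/2}$, and if all are odd multiples then $E(t)=e^{m/2}$. For large $m$ it follows that $\mu(G_m)\ge1$, and that $\Psi(z_t)$ equals 1 in the first case and 0 in the second.

Consider the two probability measures which give weight $2^{-k}\binom{k+1}{i}$ to $i\epsilon$, for $i$ even and for $i$ odd respectively. The integrals of $\Psi(z_t)$ against their $d$th powers are 1 and 0. Change the $d$ factors one at a time. Each change produces a difference of order $k+1$ in one variable, so
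$$1\le d\epsilon^{k+1}\max_{n,t}\big|\partial_{t_n}^{k+1}\Psi(z_t)\big| .$$
Here $d\epsilon^{k+1}=1/m$. The derivatives of $t_n\mapsto z_t$ of order at most $k+1$ are bounded by $C$ in the supremum norm, and the chain rule finishes the proof. ∎

## 3. Construction of the space

We first build one component $Y=Y(k)$. For $\sigma\in2^{<\omega}$ let $I_\sigma$ be a copy of $G_{|\sigma|}$, or the empty set if $|\sigma|<m_0$. Let $I$ be the disjoint union of the $I_\sigma$. We extend $|||\cdot|||$ to functions on $I$ by taking the $\ell_2$-sum, allowing the value $\infty$. Thus
$$\mu(A)^2=\sum_\sigma\mu(A\cap I_\sigma)^2 .$$

We work with countably supported functions $y$ on $I\cup2^\omega\cup(2^\omega\times\mathbb N)$, with the supremum norm, and write $\mu(y)=\mu(I\cap\operatorname{supp}y)$. The *spine* of $t\in2^\omega$ is $\{t\}\times\mathbb N$. The *cone* $[\sigma]$ is the union of the sets $I_\rho$ with $\rho\succeq\sigma$, the points $t\succ\sigma$, and their spines. Put
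$$W_{t,i}(y)=\tfrac13y(t)-y(t,i).$$

A *scheme* is a family $(\sigma_s,u_s)_{s\in2^{<\omega}}$ in which $\sigma_{s0}$ and $\sigma_{s1}$ are incomparable extensions of $\sigma_s$, and $u_s$ is a countably supported $[0,1]$-valued function vanishing off $[\sigma_s]\setminus([\sigma_{s0}]\cup[\sigma_{s1}])$. Along a branch we index these objects by $n=|s|$, and we require that $\mu(\sum_nu_n)<\infty$ on every branch. The *limit* of the branch is $\bigcup_n\sigma_n\in2^\omega$. Different branches have different limits.

We shall construct disjoint sets $P,Q\subseteq2^\omega$ and a linear space $Y_0$ by recursion. Initially $P=Q=\emptyset$ and $Y_0=c_{00}(I)$. Two kinds of scheme are used.

- In a scheme *of the first kind*, each $u_s$ is in $c_{00}(I)$.
- In a scheme *of the second kind*, each $u_s$ is in $Y_0$, and $W_{q,i}(u_s)=0$ for $q\in Q$ and $i\le|\sigma_s|$. Such a scheme also comes with finite sets $B_s\subseteq Q\times\mathbb N$ such that $u_s=\frac13$ on $B_s$, and with a bounded family $(f_s)$ of $\ell_1$-functions.

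There are only $\mathfrak c$ candidates for these data, each labelled with its kind. List them in order type $\mathfrak c$, each one occurring $\mathfrak c$ times. At a given stage, do nothing unless the listed data form a scheme of the stated kind for the current $Y_0$ and $Q$. If they do, choose a branch whose limit $q$ has not yet been used, and add to $Y_0$ the vector
$$v_q=\mathbf 1_{\{q\}}+\sum_nu_n .$$
For a scheme of the first kind, put $q$ into $P$. For one of the second kind, put $q$ into $Q$ and add to $Y_0$ the unit vectors of the spine of $q$. In this case we also use Lemma 1.2 to fix odd integers $n_0<n_1<\cdots$ such that
$$\lim_{J\to\infty}\ \sup_{j\ge J}\sum_{i\ge J,\ i\ne j}|f_{n_j}|(B_{n_i})=0,\tag{3.1}$$
and we write $B^q_j=B_{n_j}$. Here $|f|(B)=\sum_{\gamma\in B}|f(\gamma)|$. In both cases we say that $q$ *realizes* the scheme.

From now on $P$, $Q$ and $Y_0$ denote the final objects. Since $\mathfrak c$ has uncountable cofinality, *every scheme of either kind is realized by $\mathfrak c$ different points*. Let
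$$\Gamma=Q\cup P\cup I\cup(Q\times\mathbb N),$$
and let $Y$ be the closure of $Y_0$ in $\ell_\infty(\Gamma)$. We put $v_t=0$ for $t\in2^\omega\setminus(P\cup Q)$.

**Lemma 3.1.** *Let $y\in Y_0$. Then:*

1. *$\mu(y)<\infty$, and $y\mathbf 1_{[\sigma]}\in Y_0$ for all $\sigma$;*
2. *each $t\in2^\omega$ has an initial segment $\sigma$ such that $y=y(t)v_t$ on $[\sigma]$, except at finitely many points of the spine of $t$;*
3. *for each $i$, $W_{q,i}(y)=0$ for all but finitely many $q\in Q$.*

*Proof.* The assertions are preserved by linear combinations and hold for the unit vectors. We check them for $v_q$ by induction on the stage of the construction. The mass of $v_q$ is finite by the definition of a scheme. On a cone not containing $q$, the function $v_q$ agrees with a finite sum of the $u_n$. The same is true off a cone containing $q$. This gives (1), and (2) for $t\ne q$; the case $t=q$ is trivial. For (3), note that $W_{p,i}(u_n)=0$ for all $p\in Q$ once $n\ge i$. ∎

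For each finite $A\subseteq I$ with $\mu(A)\ge1$, take a positive functional on $(\mathbb R^A,|||\cdot|||)$ which norms $\mathbf 1_A$, and divide it by $\mu(A)$. We obtain a probability measure $g_A$ on $A$ with
$$g_A(|\xi|)\le|||\xi|||.\tag{3.2}$$
Let $(g_j)$ be a sequence in which each $g_A$ occurs infinitely often.

We now join the components. Let $\Upsilon$ be the tree of all finite sequences $\tau=(q_0,\dots,q_{n-1})$ in which $q_i$ belongs to the set $Q$ of $Y(k_i)$. At a node $\tau$ of length $n$ we place the component $Y(k_n)$. Symbols such as $Y$, $Q$, $I$ and $g_j$ will refer to the component under discussion. Let $\Omega$ be the disjoint union of the sets $\{\tau\}\times\Gamma$, and write elements of $\ell_\infty(\Omega)$ as $x=(x_\tau)_{\tau\in\Upsilon}$.

For $y$ in the component at $\tau$, let $J_\tau y\in\ell_\infty(\Omega)$ have $\tau$-coordinate $y$. If $\tau=\rho q$, let its $\rho$-coordinate be
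$$E_qy=\tfrac23\sum_jg_j(y)\mathbf 1_{B^q_j}.$$
Its other coordinates are zero. The sets $B_j^q$, $j\in\mathbb N$, are disjoint, so $J_\tau$ is an isometry. Notice that $E_q$ reads only coordinates in $I$ and writes only on spines.

Let $X_0$ be the linear span of the spaces $J_\tau Y_0$, and let $X$ be its closure. Every element of $X$ has countable support, and $X_0$ contains the unit vectors of all spine points.

Let $x=\sum_\tau J_\tau y_\tau\in X_0$. Then $x_\tau=y_\tau$ off the spines. The sets $B_j^q$ are finite, lie in cones shrinking to $q$, and miss the spine of $q$. By Lemma 3.1(2), *all but finitely many spine points $(\tau,\gamma)$ therefore satisfy one of the equations*
$$x_\tau(\gamma)=y_\tau(\gamma),\qquad x_\tau(\gamma)=y_\tau(\gamma)+\tfrac23g_j(x_{\tau q})=\tfrac13x_\tau(q)+\tfrac23g_j(x_{\tau q}),\tag{3.3}$$
*the second for some $q$ and $j$.*

**Lemma 3.2.** *Every $[0,1]$-valued function on a finite subset of $\Omega$ extends to a $[0,1]$-valued element of $X$.*

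*Proof.* In each relevant component choose disjoint cones $[\sigma]$ around the given points $q\in P\cup Q$, missing the given points of $I$. Combining the functions $v_q\mathbf 1_{[\sigma]}$ with unit vectors of $I$, we obtain a $[0,1]$-valued $y_\tau\in Y_0$ with the required values off the spines. By (3.3), $\sum J_\tau y_\tau$ is $[0,1]$-valued except at finitely many spine points. Its values at finitely many spine points can be changed at will. ∎

## 4. Smooth renormings

**Theorem 4.1.** *If $j\le k_m$ for some $m$, then $X$ and $X\oplus\mathbb R$ have equivalent $C^j$ norms. Every functional on $X$ is given by an element of $\ell_1(\Omega)$.*

Let $L$ be the set of all spine points $(\tau,q,i)$. Normalize the norm of Proposition 1.1 so that it lies between the supremum norm and $b$ times that norm. Put
$$\theta=\frac1{12b},\qquad \omega_\tau=(10/\theta)^{\min(|\tau|,m)},\qquad \tilde x_\tau=\omega_\tau x_\tau .$$
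When $(k_n)$ is constant we can take $m=0$, and then $\tilde x=x$.

Let $\Omega_1,\dots,\Omega_4$ be the parts of $\Omega$ coming from the sets $Q$, $P$, $I$ and the spines, in that order. Define continuous seminorms by
$$s_r(x)=\sup_{\Omega_r}|\tilde x|\quad(1\le r\le4),\qquad s_5(x)=\sup_{\tau,q,l}\ \omega_\tau|g_l(x_{\tau q})| .$$

**Lemma 4.2.** *Let $x\in X$ and $\varepsilon>0$.*

1. *For $r=2,3,4$, only finitely many points of $\Omega_r$ satisfy $|\tilde x|>\max_{r'<r}s_{r'}(x)+\varepsilon$.*
2. *For each $i$, only finitely many $(\tau,q)\in\Omega_1$ satisfy $|W_{q,i}(\tilde x_\tau)|>s_5(x)+\varepsilon$.*
3. *The supremum $s_1(x)$ is attained, and $x$ tends to zero along each spine.*

*Proof.* First let $x=\sum J_\tau y_\tau\in X_0$. By Lemma 3.1(2) and the compactness of $2^\omega$, for all but finitely many $\gamma$ we have $y_\tau(\gamma)=y_\tau(t)v_t(\gamma)$ with some $t\ne\gamma$. If this number is non-zero and $\gamma\notin I$, then $t\in Q$. Together with (3.3), this gives (1). Assertion (2) follows from Lemma 3.1(3) and (3.3).

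Lemma 3.1(2) also shows that $x$ is finitely supported on each spine, and that $|x_\tau|\mathbf 1_Q$ is upper semicontinuous on $2^\omega$. Only finitely many $x_\tau$ are non-zero.

Assertions (1) and (2), convergence to zero along spines, upper semicontinuity, and the condition $(\|x_\tau\|)\in c_0(\Upsilon)$ all pass to uniform limits. The last two imply that $s_1(x)$ is attained. ∎

*Proof of Theorem 4.1.* Fix a convex $C^\infty$ function $\psi\ge0$ which vanishes exactly on $(-\infty,\frac12]$ and has $\psi(1)=1$. We work on the bounded open convex set
$$O=\{x\in X:\ s_r(x)<2r\ (1\le r\le4),\ s_5(x)<\theta\}.$$
Define
$$(Sx)(\tau,q,i)=\tilde x_\tau(q),\qquad (Tx)(\tau,q,i)=\alpha2^{-i}\psi\big(|W_{q,i}(\tilde x_\tau)|/2\theta\big),$$
where $\alpha>0$ is so small that $\|Tx\|_\infty<1/2b$ on $O$. By Lemma 4.2(2), $T$ maps $O$ into $c_0(L)$, and it is Lipschitz. Since we have a lattice norm, $F(x)=\|(Sx,Tx)\|$ is convex on $O$.

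Suppose that $F(x)\ge\frac12$. Then $s_1(x)\ge1/2b$. Let this supremum be attained at $(\tau,q)$. As $i\to\infty$, $|W_{q,i}(\tilde x_\tau)|$ tends to $s_1(x)/3>\theta$, so $(Tx)(\tau,q,i)\ne0$ for large $i$. Hence $(Sx,Tx)\in U(L)$. It follows that $\psi\circ F$ is $C^\infty$ on $O$ and depends locally on finitely many coordinates.

Next put
$$H(x)=\sum_{|\tau|>m}\big|\big|\big|\,\psi(2|\tilde x_\tau|/\theta)^{2k_{|\tau|}}\big|\big|\big|^2,$$
where the functions are restricted to $I$. This is a sum of convex $C^j$ functions, one for each finite set $\{\tau\}\times I_\sigma$.

Let $x^0\in X_0$. On the open set where $\|\tilde x-\tilde x^0\|_\infty<\theta/4$, only coordinates in the support of $x^0$ contribute. By Proposition 2.1(1) and homogeneity, the derivatives of order at most $j$ of the $(\tau,\sigma)$ term are bounded there by a multiple of $\mu(I_\sigma\cap\operatorname{supp}x^0_\tau)^2$, the multiple depending only on $x^0$. These bounds are summable by Lemma 3.1(1). Such open sets cover $X$, so $H$ is finite and of class $C^j$.

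Finally, define an even convex function on $O$ by
$$\Phi(x)=\psi(F(x))+H(x)+\sum_{r=2}^4\ \sum_{\gamma\in\Omega_r}\psi\big(|\tilde x(\gamma)|-2r+2\big).$$
The last sum is locally finite by Lemma 4.2(1), so $\Phi$ is of class $C^j$. It vanishes near the origin.

Suppose that $\Phi(x)\le1$. Then $s_r(x)\le2r-1$ for $1\le r\le4$. We claim that also $s_5(x)\le\theta/2$. If $|\tau|<m$, then
$$\omega_\tau|g_l(x_{\tau q})|\le\theta s_3(x)/10\le\theta/2 .$$
If $|\tau|\ge m$, then Jensen's inequality, (3.2) and $H(x)\le1$ give $\psi(2|g_l(\tilde x_{\tau q})|/\theta)\le1$, which is the same bound.

Thus $\{\Phi\le1\}$ lies in a closed subset of $X$ contained in $O$, and it is the unit ball of an equivalent norm. On its boundary $\Phi(x)=1$ and $\Phi'(x)(x)\ge1$, so the norm is $C^j$ by the implicit function theorem. For $X\oplus\mathbb R$ we use $\Phi(x)+\psi(|t|)$ in the same way.

Each $\Phi'(x)$ is a norm limit of finite combinations of evaluations. By the Bishop–Phelps theorem the evaluations therefore span a dense subspace of $X^*$. By Lemma 3.2 they are equivalent to the unit vector basis of $\ell_1(\Omega)$. ∎

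We can now identify the simplex. Adjoin to $\Omega$ a point $\infty$ at which the elements of $X$ vanish, and put
$$A=X\oplus\mathbb R\mathbf 1\subseteq\ell_\infty(\Omega\cup\{\infty\}).$$
By Lemma 3.2, every choice of signs on a finite set is interpolated by a function $\pm(2x-\mathbf 1)$ of norm one. Hence $A^*$ is isometric to $\ell_1(\Omega\cup\{\infty\})$, and $|\Omega|=\mathfrak c$. The state space $\Sigma$ of $A$ is the set of probability vectors. It generates a lattice cone, so it is a Choquet simplex, and $A=A(\Sigma)$ isometrically [1, Chapter II].

Each element of $A$ attains its norm at an extreme point of the dual ball, that is, at a signed evaluation. The evaluations have only countably many restrictions to a given separable subspace. So that subspace has a countable boundary, and it has a $C^\infty$ renorming by [5].

It remains to prove the "only if" part of assertion (3) of the Theorem.

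## 5. Good points and bad points

In this section $Y=Y(k)$ is a single component and $\phi:Y\to\mathbb R$ is convex and Lipschitz. Since $Y$ is the root component of the space built from the constant sequence $k$, Section 4 allows us to represent functionals on $Y$ by elements of $\ell_1(\Gamma)$ of the same norm.

Call $z\in c_{00}(I)$ *heavy* if $0\le z\le1$ and $\mu\{z=1\}\ge1$. Let $c>0$. We say that $\phi$ is *$c$-sensitive* if there are $\sigma$ and $\varepsilon>0$ such that
$$\phi(cz)\ge\phi(0)+\varepsilon\quad\text{for all heavy $z$ supported in }[\sigma].\tag{5.1}$$

Let $\mathcal A_\sigma$ be the set of all $u\in Y_0$ such that
$$0\le u\le\mathbf 1_{[\sigma]},\qquad \mu(u)<2^{-|\sigma|},\qquad W_{q,i}(u)=0\quad(q\in Q,\ i\le|\sigma|).$$
These sets contain 0 and decrease as $\sigma$ is extended. For $b\in Y$ and $a\ge0$ put
$$\nu(\sigma,b,a)=\sup\{\phi(b+au):u\in\mathcal A_\sigma\}.$$
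With $c$ fixed, a point $t\in2^\omega$ is *good* for $b$ if $\inf_{\sigma\prec t}\nu(\sigma,b,c)=\phi(b)$, and *bad* for $b$ otherwise. The next proposition is the only place where derivatives of order $k+1$ are used.

**Proposition 5.1.** *If $\phi$ is $c$-sensitive and of class $C^{k+1}$, then some $b\in Y$ with $\|b\|\le2c$ has uncountably many bad points.*

*Proof.* Suppose not. We shall build a scheme of the first kind along which large finite differences of $\phi$ accumulate on a compact set. We describe the construction along a branch.

Start with $\sigma_0$ and $\varepsilon$ as in (5.1), and with $K_0=\{0\}$ and $\delta_0=\varepsilon/4$. Write $b_n=c\sum_{i<n}u_i$. At step $n$ we choose $u_n$, a finite set $K_{n+1}\subseteq c_{00}(I)$, a positive $\delta_{n+1}\le\delta_n/2$, and two incomparable candidates for $\sigma_{n+1}$, so that the following hold.

(a) The function $u_n$ is supported in one set $I_\rho$, with $\sigma_n\preceq\rho\prec\sigma_{n+1}$, and belongs to $Z_{|\rho|}$.

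(b) $|\phi(b_{n+1}+e)-\phi(b_n+e)|\le\delta_n$ for $e\in K_n$.

(c) $K_n\subseteq K_{n+1}$, and each point of $K_{n+1}$ is within $2^{-n-1}c$ of $K_n$.

(d) For some $1\le j\le k+1$, the set $K_{n+1}$ contains a progression $e,e+h,\dots,e+jh$ for which the $j$th difference satisfies
$$|\Delta_h^j\phi(b_{n+1}+e)|>n\|h\|^j+2^{k+2}\delta_{n+1}.$$

(e) $c\,|\phi'(b_{n+1}+e)|([\sigma_{n+1}])\le\delta_{n+1}$ for $e\in K_{n+1}$.

Suppose that we have reached step $n$. By (b), $\phi(b_n)\le\phi(0)+\varepsilon/2$. The vectors $b_n+e$, $e\in K_n$, have norm at most $2c$, so some $t\succ\sigma_n$ is good for all of them. For a long enough $\sigma$ with $\sigma_n\preceq\sigma\prec t$ we have
$$|\phi(b_n+e+cz)-\phi(b_n+e)|\le\delta_n/2\qquad(e\in K_n,\ z\in\mathcal A_\sigma\cap c_{00}(I)).$$
The upper estimate comes from goodness. The lower one comes from convexity, since $|\phi'(b_n+e)|(I\cap[\sigma])\to0$.

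Let $\chi$ be a $C^\infty$ function supported in $[-1,1]$ and equal to 1 on $[-\frac12,\frac12]$. For $\rho\succeq\sigma$ of large length $m$, define a function on $\mathbb R^{I_\rho}$ by
$$\Psi(z)=\prod_{e\in K_n}\chi\left(\frac{\phi(b_n+e+cz)-\phi(b_n+e)}{\delta_n}\right).$$
Let $z\in Z_m$. If $\mu(z)\le1/m$, then $z\in\mathcal A_\sigma$ and $\Psi(z)=1$. If $z$ is heavy, then so is $b_n/c+z$, whence $\phi(b_n+cz)\ge\phi(b_n)+\varepsilon/2$ and $\Psi(z)=0$. Proposition 2.1(2) gives $u_n\in Z_m$ at which some derivative of $\Psi$ has norm at least $m/C$. In particular $u_n\in\operatorname{supp}\Psi$, which gives (b).

The objects $K_n$, $\delta_n$ and $\chi$ do not depend on $m$. So, if $m$ is large enough, the chain rule and polarization provide $e\in K_n$, $1\le j\le k+1$ and a unit vector $h_0\in\mathbb R^{I_\rho}$ with
$$|D^j\phi(b_{n+1}+e)(h_0,\dots,h_0)|>n .$$
Let $h$ be a small multiple of $h_0$, and add $e+h,\dots,e+jh$ to $K_n$ to form $K_{n+1}$. Then (c) holds, and (d) holds for small $\delta_{n+1}$. There are infinitely many disjoint cones strictly above $\rho$, and all but finitely many of them satisfy (e). This completes the step.

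Since $\phi(b_n)<\phi(0)+\varepsilon$, the vector $b_n/c$ is never heavy. By (a), $\mu(\sum_nu_n)\le4$ on every branch, so we have a scheme of the first kind. Only countably many vectors $b_n+e$ occur in the whole scheme. We can therefore choose a point $q\in P$ which realizes the scheme and is good for all of them. Follow its branch, and put $w=cv_q$.

Let $e\in K_l$ and $r_i=v_q\mathbf 1_{[\sigma_i]}$. For $i>l$, convexity gives
$$\phi(b_l+e+cr_i)\ge\phi(w+e)-c\,|\phi'(w+e)|(I\cap[\sigma_l]).$$
For each $\sigma\prec q$ we have $r_i\in\mathcal A_\sigma$ when $i$ is large. Since $q$ is good, the right side is thus at most $\phi(b_l+e)$. Letting $l\to\infty$ and using (b), we obtain
$$\phi(w+e)\le\phi(b_{n+1}+e)+2\delta_{n+1}\qquad(e\in K_{n+1}).$$
In the other direction, (e) and convexity give $\phi(w+e)\ge\phi(b_{n+1}+e)-\delta_{n+1}$.

So the progression in (d) satisfies $|\Delta_h^j\phi(w+e)|>n\|h\|^j$. The derivatives of $\phi$ of orders $1,\dots,k+1$ are therefore not all bounded on $w+\overline{\operatorname{conv}}\bigcup_nK_n$. By (c) this set is compact, and we have a contradiction. ∎

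## 6. Non-existence of smoother renormings

**Theorem 6.1.** *If $j>k_n$ for all $n$, then $X$ has no equivalent $C^j$ norm.*

The main step is to show that bad points in one component force sensitivity, at a smaller amplitude, in the next.

**Proposition 6.2.** *Let $N:X\to\mathbb R$ be convex, Lipschitz and of class $C^2$. Let $x\in X$, $\tau\in\Upsilon$, $c>0$ and $\phi(y)=N(x+J_\tau y)$. Suppose that some $b_0$ with $\|b_0\|\le2c$ has uncountably many bad points. Then there are $q\in Q$, $w'\in Y$ and $c'$, with $\|w'\|\le3c$ and $0<c'\le c/2$, such that*
$$y\mapsto N(x+J_\tau w'-J_{\tau q}y)$$
*is $c'$-sensitive.*

*Proof.* We first make the badness uniform. For each bad $t$ choose a rational $\varepsilon>0$ and vectors $u^l\in\mathcal A_{t|l}$ with $\phi(b_0+cu^l)\ge\phi(b_0)+2\varepsilon$ for all $l$. Let $f^t$ be a weak\* cluster point of the functionals $\phi'(b_0+cu^l)$. Choose $\sigma_0\prec t$ so that $|f^t|$ gives weight less than $\varepsilon/c$ to the part of $[\sigma_0]$ outside $t$ and its spine.

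An uncountable set $D$ of bad points share the same $\varepsilon$ and $\sigma_0$. After discarding countably many of them, we may assume that every cone meeting $D$ does so in an uncountable set. Let $\sigma\succeq\sigma_0$ be such that $[\sigma]$ meets $D$, and let $y\in Y$ be supported in $[\sigma_0]\setminus[\sigma]$, with $\|y\|\le c$. For $t\in D\cap[\sigma]$, the tangent inequalities at the points $b_0+cu^l$ give
$$\nu(\sigma,b_0+y,c)\ge\phi(b_0)+\varepsilon.\tag{6.1}$$

We now build a scheme of the second kind whose cones all meet $D$, again describing it along a branch. Put $\kappa=\varepsilon/2c$ and $a_{-1}=0$. Given $\sigma_n$ and $b_n$, write $\nu_n(a)=\nu(\sigma_n,b_n,a)$, and let $a_n$ minimize $\nu_n(a)-\kappa a$ on $[a_{n-1},c]$. We shall choose $u_n\in\mathcal A_{\sigma_n}$, a set $B_n$ and a point $y_n\in Y$ as explained below, and then put
$$b_{n+1}=b_n+a_nu_n,\qquad f_n=\phi'(y_n).$$
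After that we take two incomparable candidates for $\sigma_{n+1}\succ\sigma_n$, whose cones meet $D$, such that
$$u_n=0\text{ on }[\sigma_{n+1}],\qquad \mu(u_n)+2^{-|\sigma_{n+1}|}<2^{-|\sigma_n|},\qquad |f_n|([\sigma_{n+1}])\le\frac1{n+1}.\tag{6.2}$$
This is possible by Lemma 3.1(2), because $u_n$ and $f_n$ vanish at $t$ and on its spine for all but countably many $t\in D$.

By (6.2), $u_n+\mathcal A_{\sigma_{n+1}}\subseteq\mathcal A_{\sigma_n}$, so $\nu_{n+1}(a_n)\le\nu_n(a_n)$. The minima $\nu_n(a_n)-\kappa a_n$ therefore decrease, and they are at most $\phi(b_0)$. On the other hand, (6.1) gives $\nu_n(c)-\kappa c\ge\phi(b_0)+\varepsilon/2$. The functions $\nu_n$ have a common Lipschitz constant, so there is a fixed $\delta_0>0$ with $a_n\le c-\delta_0$. Put $\delta_n=\delta_0/(n+1)$.

*If $n$ is even*, minimality gives $\nu_n(a_n+\delta_n)\ge\nu_n(a_n)+\kappa\delta_n$. Choose $u_n$ so that $y_n=b_n+(a_n+\delta_n)u_n$ satisfies $\phi(y_n)\ge\nu_n(a_n)+\kappa\delta_n/2$, and put $B_n=\emptyset$. Since $\phi(b_n+a_nu_n)\le\nu_n(a_n)$, convexity gives
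$$f_n(u_n)\ge\kappa/2.\tag{6.3}$$

*If $n$ is odd*, consider all pairs $(u,B)$, where $u\in\mathcal A_{\sigma_n}$ and $B$ is a finite set of spine points on which $u=\frac13$. Choose such a pair $(u_n,B_n)$ so that the value of $\phi$ at
$$y_n=b_n+a_n\big(u_n-\tfrac13\mathbf 1_{B_n}\big)$$
is within $1/n$ of the supremum over all these pairs.

This defines a scheme of the second kind. The functionals $N'(x+J_\tau y_s)$, $s\in2^{<\omega}$, have countable supports. So we can choose a point $q\in Q$ realizing the scheme such that they all vanish on $\{\tau q\}\times\Gamma$. Follow its branch. The limits $a=\lim a_n$ and $\ell=\lim\nu_n(a_n)$ exist and are finite. Put
$$w=b_0+av_q-\sum_n(a-a_n)u_n .$$
The series converges in norm, so $w\in Y$. The difference $w-b_{n+1}$ is supported in $[\sigma_{n+1}]$ and has norm at most $c$.

We claim that $\phi(w)>\ell$. Take $\delta>0$ so small that $\phi'$ is Lipschitz on the closed ball with centre $w$ and radius $\delta$. For large even $n$, the tangent inequality at $y_n$, together with (6.2) and (6.3), gives
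$$\phi(w+\delta u_n)\ge\nu_n(a_n)+(\delta-\delta_n)\kappa/2-c/(n+1).$$
By Lemma 1.3 the left side tends to $\phi(w)$. This proves the claim, and we write $\phi(w)=\ell+4\beta$ with $\beta>0$.

Next we show that the excess is removed by filling in the spine of $q$. Let $r_n=v_q\mathbf 1_{[\sigma_n]}$ and $S_n=\{(q,i):i\le|\sigma_n|\}$. Then
$$r_n+\tfrac13\mathbf 1_{S_n}\in\mathcal A_{\sigma_n}.$$
Indeed, the bound on the mass follows from (6.2). The conditions on the $W_{p,i}$ are inherited from the $u_l$, $l\ge n$, when $p\ne q$, and hold by the definition of $S_n$ when $p=q$. Also $\|w-b_n-a_nr_n\|\le a-a_n$. We draw two conclusions.

First, $\limsup\phi(w+\frac a3\mathbf 1_{S_n})\le\ell$. Fix one of these points $w'=w+\frac a3\mathbf 1_{S_n}$ with
$$\phi(w')\le\phi(w)-3\beta.\tag{6.4}$$
In particular $a>0$. Clearly $\|w'\|\le3c$.

Secondly, the pair $(r_n+\frac13\mathbf 1_{S_n},S_n)$ was a competitor at each odd step. Hence
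$$\liminf_{n\text{ odd}}\phi(y_n)\ge\phi(w).\tag{6.5}$$

Put $c'=a/2$. Choose $J$ so that the supremum in (3.1) is at most $\beta/c$. In the component at $\tau q$, choose a cone which misses the supports of $g_0,\dots,g_{J-1}$, and let $z$ be heavy and supported in that cone. Then
$$c'E_qz=\frac a3\sum_{i\ge J}g_i(z)\mathbf 1_{B_{n_i}},$$
where $0\le g_i(z)\le1$ for all $i$, and $g_j(z)=1$ for infinitely many $j$. Take such a $j\ge J$ and put $n=n_j$. We have
$$w'-y_n=\frac{a_n}3\mathbf 1_{B_n}+(w'-b_{n+1}),$$
and the last term is supported in $[\sigma_{n+1}]$ and has norm at most $c$. The functional $N'(x+J_\tau y_n)$ vanishes on $\{\tau q\}\times\Gamma$, and it agrees with $f_n$ on the spine points at $\tau$. Its tangent inequality therefore gives
$$N(x+J_\tau w'-c'J_{\tau q}z)\ge\phi(y_n)-(a-a_n)\|f_n\|_1-\frac c{n+1}-\beta .$$
Let $j\to\infty$. By (6.4) and (6.5), the left side is at least $\phi(w')+2\beta$. This is the required sensitivity. ∎

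*Proof of Theorem 6.1.* Suppose that there is an equivalent $C^j$ norm. Compose it with an increasing convex $C^\infty$ function which vanishes near 0 and has slope 1 near infinity. The result $N$ is even, convex, Lipschitz and of class $C^j$, and it tends to infinity with $\|x\|$.

We construct $x_n\in X$, $\tau_n\in\Upsilon$ and $c_n>0$ such that $y\mapsto N(x_n+J_{\tau_n}y)$ is $c_n$-sensitive. Heavy vectors have norm one, so we may take $x_0=0$, $\tau_0=\emptyset$ and $c_0$ large. At stage $n$, apply Proposition 5.1 and then Proposition 6.2, and set
$$x_{n+1}=-(x_n+J_{\tau_n}w'),\qquad \tau_{n+1}=\tau_nq,\qquad c_{n+1}=c'.$$
Since $N$ is even, the construction continues.

We have $c_{n+1}\le c_n/2$ and $\|x_{n+1}+x_n\|\le3c_n$, so $(-1)^nx_n$ converges to some $x\in X$. As $N$ is $C^2$, its derivative is Lipschitz near $x$ and near $-x$. For large $n$ it is thus Lipschitz on the closed ball with centre $x_n$ and radius $c_n$.

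Fix such an $n$. Every cone of the component at $\tau_n$ supports a disjoint sequence $(z_l)$ of heavy vectors, namely indicators of sets $I_\rho$. By Lemma 1.3,
$$N(x_n+c_nJ_{\tau_n}z_l)\to N(x_n).$$
This contradicts $c_n$-sensitivity. ∎

Since $X$ is a subspace of $A(\Sigma)$, the proof of the Theorem is complete.

## 7. Open problems

The construction leaves the class of spaces $C(K)$ at two points. The limit relation (3.3) involves averages over arbitrarily large sets, and the vectors $v_q$ needed in Proposition 5.1 may have ranges that are dense in an interval. We do not know how to avoid either feature.

**Problem 7.1.** If $C(K)$ has an equivalent $C^2$ norm, does it have an equivalent $C^\infty$ norm?

**Problem 7.2.** Is any of the spaces constructed here isomorphic to a subspace of $C(K)$ for a scattered compact space $K$?

Convexity was used throughout Sections 5 and 6, so our argument says nothing about bump functions.

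**Problem 7.3.** Does every isometric predual of a space $\ell_1(\Gamma)$ admit a $C^\infty$ bump function?
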